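# Attaining the information bound for the proportion of true null hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the proportion $\theta$ of true null hypotheses from $p$-values whose density is nonincreasing and constant on an unknown interval $[\lambda,1]$. Nguyen and Matias computed the information bound for this problem and conjectured that no estimator attains it. We prove the conjecture, with no regularity assumption on the estimator, and even for smooth convex densities. More precisely, if $\lambda$ is known to belong to a set $\Lambda$, then an efficient estimator exists if and only if no point of $\Lambda$ is the limit of a strictly increasing sequence in $\Lambda$. In the full model, every estimator is inefficient outside a meagre set. The bound is nevertheless sharp: it can be approached arbitrarily closely at all densities, and it is attained under any prescribed lower bound on the mass just left of $\lambda$. We also find the limit law of the tuning-free estimator based on the longest constant piece of Grenander's estimator.

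## 1 Introduction

In large-scale testing, an estimate of the proportion of true null hypotheses is used to calibrate the false discovery rate. In the two-group model the $p$-values $X_1,\dots,X_n$ are independent with density
$$g=\theta+(1-\theta)f\quad\text{on }[0,1],$$
where $f$ is the unknown density under the alternative. Following [12], we take $f$ continuous, nonincreasing, and zero on an interval of positive length. The model is thus the set $\mathcal G$ of continuous nonincreasing densities $g$ with
$$\theta(g):=g(1)>0,\qquad \lambda(g):=\min\{t: g(t)=g(1)\}\in(0,1).$$
We call $\lambda$ the *endpoint* and write $\delta=1-\lambda$. For $\Lambda\subset(0,1)$, let $\mathcal G_\Lambda=\{g\in\mathcal G:\lambda(g)\in\Lambda\}$.

Let $G$ be the distribution function of $g$ and $\mathbb G_n$ its empirical version. The slope of the empirical chord over $[t,1]$,
$$V_n(t):=\frac{1-\mathbb G_n(t)}{1-t},$$
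is the estimator of [14, 15]. If $\lambda$ is known, one can use the *informed* estimator $V_n(\lambda)$. Its variance is $\sigma^2(g)/n$, where
$$\sigma^2(g):=\theta\,(1/\delta-\theta).\tag{1.1}$$
Nguyen and Matias [12] showed that (1.1) is the semiparametric information bound and exhibited $\sqrt n$-consistent estimators. They conjectured that no estimator attains the bound when $\lambda$ is unknown.

We settle this conjecture under a weak notion of efficiency. For estimators $T_n$, put $Z_n(g)=\sqrt n\,(T_n-\theta(g))$. For $\eta\in(0,1)$, call $T_n$ *$\eta$-efficient at $g$* if
$$\limsup_{n\to\infty}\mathbb E_g\min\{Z_n(g)^2,1/\eta\}\le\sigma^2(g)+\eta,\tag{1.2}$$
and *efficient at $g$* if this holds for every $\eta$. Efficiency follows from $Z_n(g)\rightsquigarrow N(0,\sigma^2(g))$, and also from $\limsup\mathbb E_gZ_n(g)^2\le\sigma^2(g)$. It permits superefficiency and requires no uniformity in $g$. It implies $\sqrt n$-consistency, that is, tightness of $Z_n(g)$.

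Section 2 constructs four estimators that do not know $\lambda$, and Section 3 derives their limits. Section 4 proves that efficiency throughout $\mathcal G$ is impossible and determines the sets $\Lambda$ for which it is possible on $\mathcal G_\Lambda$. Section 5 compares the limits numerically.

In brief, the cut-off should be placed a little to the right of an estimate of $\lambda$. The cost of this margin can be made as small as one likes, but no method removes it at all densities.

### Motivation, connections with the literature and conclusions

The null proportion has been estimated by histograms [5], by shape-constrained likelihood [11], and by distances between distribution functions [13]. The recent paper [6] minimises $V_n$ over the cut-off. To our knowledge, the conjecture of [12] has remained open. That information bounds can be unattainable was shown by Ritov and Bickel [17], in examples where even the rate $\sqrt n$ fails. Here the rate is attainable, and so is every variance factor larger than one.

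Our starting point is the work of Gili, Jongbloed and van der Vaart [7] on Wicksell's problem with a known interval of constancy. They take the empirical chord slope as a benchmark, and use a one-dimensional submodel to split a competing estimator into that slope and an independent remainder. We use this idea twice. In Theorem 1(c) we compute the remainder for an estimator of [11]. In Proposition 2 we show that an efficient estimator can have almost no remainder. It therefore inherits the bias of the chord when a small amount of mass is moved beyond $\lambda$.

Several tools are borrowed from elsewhere. Averaging over a submodel to dispense with regularity goes back to Le Cam (see [16, Chapter 8]), and we use the integration by parts behind the van Trees inequality [8]. Lemma 1 uses a change of measure as in [3]. Superposing perturbations along a sparse sequence of sample sizes is a standard device (compare [17]). The condition on $\Lambda$ in Theorem 2(b) parallels the conditions of Gold [9] and Angluin [2] for learning a language from positive examples.

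## 2 Construction of the estimators

We first estimate the endpoint from below. Let $b_n=n^{-1/2}\log n$ and
$$D_n(t):=\sup_{x\in[t,1]}\big|\mathbb G_n(x)-\mathbb G_n(t)-V_n(t)(x-t)\big|,$$
$$\hat\lambda_n:=\inf\{t\in[0,1)\cap\mathbb Q: D_n(t)\le b_n\}.$$
Its accuracy is governed by the excess mass $m(t):=\int_t^1(g-\theta)$, which is positive exactly when $t<\lambda$.

**Proposition 1** (Endpoint). *Let $g\in\mathcal G$. The event $A_n=\{\|\mathbb G_n-G\|_\infty\le b_n/2\}$ has probability at least $1-2e^{-(\log n)^2/2}$. On this event,*
$$\hat\lambda_n\le\lambda,\qquad m(\hat\lambda_n)\le 2b_n/\delta .$$
*In particular there are constants $r_n=r_n(g)\to0$ such that $\lambda-r_n\le\hat\lambda_n\le\lambda$ on $A_n$.*

All proofs are in Appendix A.

Put $\bar V_n(t)=\min\{V_n(t),1\}$, with $\bar V_n(t)=0$ for $t\ge1$. The first three estimators move $\hat\lambda_n$ to the right in different ways.

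* Given $\varepsilon\in(0,1)$, let $\hat\theta_n^{\varepsilon}=\bar V_n\big(\hat\lambda_n+\varepsilon(1-\hat\lambda_n)\big)$.
* Given any function $\omega:(0,1)\to(0,\infty)$, choose $\varepsilon_n\to0$ so slowly that $\omega(\varepsilon_n)/b_n\to\infty$. Let $\hat\theta_n^{\omega}=\bar V_n(\hat\lambda_n+\varepsilon_n)$.
* Given $\Lambda\subset(0,1)$, let $\hat\theta_n^{\Lambda}=\bar V_n(\kappa_\Lambda(\hat\lambda_n))$, where
$$\kappa_\Lambda(t)=\inf\big\{u\in\Lambda\cup\{\tfrac12,\tfrac23,\tfrac34,\dots\}:u\ge t\big\}.$$

The fourth estimator has no tuning parameter. Let $\hat G_n$ be the least concave majorant of $\mathbb G_n$ on $[0,1]$, whose slope is Grenander's estimator. A *face* is a maximal interval on which $\hat G_n$ is affine. Let $\ell_n$ be the length of the longest face and $\hat\theta_n^{G}$ the slope on it. This is the longest constant interval rule proposed in [11]. Discarding faces of slope larger than one does not change the results below.

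**Remark 1.** The choice $\varepsilon_n=4/\log n$ suits $\omega(x)=e^{-1/x}$. This single choice covers every density whose excess mass vanishes at most polynomially fast at $\lambda$.

## 3 Asymptotic distributions of the estimators

Let $L$ be the limit in law of the relative length of the longest cycle of a uniform random permutation. Then $\mathbb P(L\le1/u)$ is Dickman's function of $u$, whose integral over $(0,\infty)$ equals $e^\gamma$, with $\gamma$ Euler's constant (see [10]). Hence $\mathbb E(1/L)=e^\gamma\approx1.781$.

**Theorem 1** (Asymptotics). *Let $g\in\mathcal G$.*

*(a) For every $\varepsilon\in(0,1)$,*
$$\sqrt n(\hat\theta_n^\varepsilon-\theta)\rightsquigarrow N\Big(0,\ \theta\Big(\frac1{(1-\varepsilon)\delta}-\theta\Big)\Big).$$

*(b) If $\liminf_{x\downarrow0}m(\lambda-x)/\omega(x)>0$, then*
$$\sqrt n\big(\hat\theta_n^\omega-V_n(\lambda)\big)=o_p(1).$$
*If $\Lambda\cap(\lambda-r,\lambda)=\emptyset$ for some $r>0$, then*
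$$\sqrt n\big(\hat\theta_n^\Lambda-V_n(\kappa_\Lambda(\lambda))\big)=o_p(1).$$
*So $\hat\theta_n^\omega$ is efficient at $g$ in the first case. In the second, $\hat\theta_n^\Lambda$ is $\sqrt n$-consistent, and efficient if $\lambda\in\Lambda$. In (a) and (b), $n$ times the mean squared error converges to the limiting variance.*

*(c) If $g$ is strictly decreasing on $[0,\lambda]$, then*
$$\Big(\sqrt n\big(V_n(\lambda)-\theta\big),\ \sqrt n\big(\hat\theta_n^G-V_n(\lambda)\big),\ \ell_n\Big)\rightsquigarrow\Big(\sigma(g)N_1,\ \sqrt{\tfrac\theta\delta\big(\tfrac1L-1\big)}\,N_2,\ \delta L\Big),$$
*where $N_1,N_2$ are standard normal and $N_1,N_2,L$ are independent. Consequently the limit law of $\sqrt n(\hat\theta_n^G-\theta)$ has mean zero and variance $\theta(e^\gamma/\delta-\theta)$, and*
$$\frac{\sqrt n\,(\hat\theta_n^G-\theta)}{\{\hat\theta_n^G(1/\ell_n-\hat\theta_n^G)\}^{1/2}}\rightsquigarrow N(0,1).$$

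The last display says that the binomial standard error, computed as if the longest face had been fixed in advance, is asymptotically correct. For the limit of Grenander's estimator at a fixed point of a flat region, see [4].

## 4 Lower bound for the pointwise asymptotic risk

Call $g\in\mathcal G$ *strict* if it is continuously differentiable with $g'<0$ on $[0,\lambda)$. Call $h\in C^\infty[0,1]$ a *direction at $\lambda$* if $\int_0^1h=0$ and $h=1$ on $[\lambda-r,1]$ for some $r>0$. If $g$ is strict and $|s|$ is small, then $g+sh$ is a strict member of $\mathcal G$ with endpoint $\lambda$ and null proportion $\theta+s$. Appendix B constructs directions that are nearly least favourable.

The next result says that near efficiency along such a line forces an estimator to imitate the informed one.

**Proposition 2** (Rigidity). *Let $g$ be strict and $\eta\in(0,1)$. There is a direction $h$ at $\lambda$ with the following property. If $T_n$ is $\eta$-efficient at $g+sh$ for all sufficiently small $|s|$, then there are $s$ arbitrarily close to zero such that*
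$$\mathbb P_{g+sh}\big(\sqrt n\,|T_n-V_n(\lambda)|>1\big)\le20\eta/\delta^2\quad\text{for infinitely many }n.$$

We will need efficiency only on a small class of well-behaved densities. Fix $\nu\in\{2,3,\dots,\infty\}$ and a function $w\in C^\nu(\mathbb R)$ with $w=0$ on $(-\infty,0]$ and $w''>0$ on $(0,1]$. Examples are $w(x)=x_+^3$ for $\nu=2$, and the twice integrated $e^{-1/x}$ for $\nu=\infty$.

Let $\mathcal W$ consist of the $C^\nu$ densities $g\in\mathcal G$ such that $g''>0$ on $[0,\lambda)$ and $g=\theta+c\,w(\lambda-\cdot)$ near $\lambda$ for some $c>0$. These densities are convex and strict. Finally, equip $\mathcal G$ with the metric
$$d(g,\tilde g)=\|g-\tilde g\|_\infty+|\lambda(g)-\lambda(\tilde g)|.$$

**Theorem 2** (Existence of efficient estimators).

*(a) Let $0<\lambda_1<\lambda_2<\cdots$ converge to $\lambda_\infty<1$. There are $\eta_k\in(0,1)$ with the following property. If, for every $k$, $T_n$ is $\eta_k$-efficient at all $g\in\mathcal W$ with endpoint $\lambda_k$, then $T_n$ is not $\sqrt n$-consistent at some convex $C^\nu$ density in $\mathcal G$ with endpoint $\lambda_\infty$.*

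*(b) Let $\Lambda\subset(0,1)$.*

* *An estimator that is efficient throughout $\mathcal G_\Lambda$ exists if and only if no strictly increasing sequence in $\Lambda$ converges to a point of $\Lambda$.*
* *An estimator that is efficient throughout $\mathcal G_\Lambda$ and $\sqrt n$-consistent throughout $\mathcal G$ exists if and only if no strictly increasing sequence in $\Lambda$ has a limit smaller than $1$.*

*Both equivalences remain true if attention is restricted to convex $C^\infty$ densities.*

*(c) The space $(\mathcal G,d)$ is completely metrizable. For every sequence of estimators, the set of $g$ at which it is efficient is meagre.*

Taking $\Lambda=(0,1)$ in (b) proves the conjecture of Nguyen and Matias. In fact, given any estimator, the set of endpoints $\lambda$ for which it is efficient throughout $\mathcal G_{\{\lambda\}}$ is countable. Indeed, by (b) each such $\lambda$ has an interval $(\lambda-r,\lambda)$ containing no other, and these intervals are disjoint.

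The condition in (b) is one-sided. Efficient estimation is possible for
$$\Lambda=\{\tfrac12\}\cup\{\tfrac12+\tfrac1k:k\ge3\},$$
but not for
$$\Lambda=\{\tfrac12\}\cup\{\tfrac12-\tfrac1k:k\ge3\}.$$
Part (a) also shows that the hypothesis on $m$ in Theorem 1(b) cannot be dropped. Any estimator that is efficient at all densities with a cubic edge loses the rate $\sqrt n$ at some other density.

## 5 Numerical comparison

The table gives the standard deviations of the limit laws for $\theta=0.8$. The entries are evaluated from (1.1) and Theorem 1, not simulated.

| Estimator | $\delta=0.2$ | $\delta=0.5$ | $\delta=0.8$ |
|---|---|---|---|
| Informed, $V_n(\lambda)$ | 1.833 | 0.980 | 0.600 |
| $\hat\theta_n^\varepsilon$, $\varepsilon=0.05$ | 1.890 | 1.022 | 0.642 |
| Longest face, $\hat\theta_n^G$ | 2.546 | 1.487 | 1.068 |
| Fixed cut-off, $V_n(1/2)$ | inconsistent | 0.980 | 0.980 |

A margin of five percent costs little in the limit. The longest face costs considerably more, but needs no tuning.

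## 6 Conclusion

The bound (1.1) is the infimum of the asymptotic variances that can be guaranteed on all of $\mathcal G$, and this infimum is not attained. The data bound $\lambda$ from below, while an unbiased chord requires a bound from above. Theorem 2(b) identifies exactly when prior knowledge of the possible endpoints bridges this gap.

Our results are pointwise in $g$, and we make no claim of uniformity in Theorem 1. Dependent $p$-values and the case $\delta=0$ are not treated.

## Appendix A. Proofs

Write $\alpha_n=\sqrt n(\mathbb G_n-G)$. By Donsker's theorem, $\alpha_n$ converges weakly to a $G$-Brownian bridge and is asymptotically equicontinuous. We also use the Dvoretzky–Kiefer–Wolfowitz inequality $\mathbb P(\|\alpha_n\|_\infty>x)\le2e^{-2x^2}$ (see [16, Chapter 19]).

### Proofs of Section 2

**Proof of Proposition 1.** The probability bound is the inequality just stated.

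Define $D(t)$ as $D_n(t)$, with $G$ in place of $\mathbb G_n$. The chord at $x$ is a convex combination of the values at $t$ and $1$. Hence $|D_n(t)-D(t)|\le2\|\mathbb G_n-G\|_\infty\le b_n$ on $A_n$.

For $t\ge\lambda$ we have $D(t)=0$, so $\hat\lambda_n\le\lambda$. For $t<\lambda$, taking $x=\lambda$ gives
$$D(t)\ge m(t)-m(t)\frac{\lambda-t}{1-t}=\frac{\delta\,m(t)}{1-t}\ge\delta\,m(t).$$
Thus $D_n(t)\le b_n$ implies $m(t)\le2b_n/\delta$. By continuity of $m$, the same bound holds at $\hat\lambda_n$. The last assertion follows because $m$ is nonincreasing and positive on $[0,\lambda)$. ∎

### Proofs of Section 3

**Proof of Theorem 1(a) and (b).** Each estimator has the form $\bar V_n(\kappa_n)$. We claim that there are $\kappa\in[\lambda,1)$ and constants $r_n'\to0$ such that, for large $n$,
$$\kappa_n\ge\lambda\quad\text{and}\quad|\kappa_n-\kappa|\le r_n'\qquad\text{on }A_n.\tag{A.1}$$

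For $\hat\theta_n^\varepsilon$ this follows from Proposition 1, with $\kappa=\lambda+\varepsilon\delta$.

For $\hat\theta_n^\omega$ take $\kappa=\lambda$. If $\hat\lambda_n<\lambda-\varepsilon_n$, then $2b_n/\delta\ge m(\lambda-\varepsilon_n)\ge c\,\omega(\varepsilon_n)$ for some fixed $c>0$. This is impossible for large $n$. Hence $\lambda\le\kappa_n\le\lambda+\varepsilon_n$.

For $\hat\theta_n^\Lambda$, the set $\Lambda\cup\{\frac12,\frac23,\dots\}$ misses some interval $(\lambda-r',\lambda)$. So $\kappa_\Lambda$ is constant on $(\lambda-r',\lambda]$, and $\kappa_n=\kappa_\Lambda(\lambda)\in[\lambda,1)$ on $A_n$ for large $n$. This value is $\lambda$ if $\lambda\in\Lambda$. The claim is proved.

For $t\in[\lambda,1)$ we have
$$\sqrt n\,(V_n(t)-\theta)=-\alpha_n(t)/(1-t).$$
By (A.1), equicontinuity and $\theta<1$, it follows that $\sqrt n(\bar V_n(\kappa_n)-V_n(\kappa))=o_p(1)$. The central limit theorem applied to $V_n(\kappa)$ gives the limiting variance $\theta(1/(1-\kappa)-\theta)$.

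Finally, $\sqrt n|\bar V_n(\kappa_n)-\theta|$ is bounded by a constant times $\|\alpha_n\|_\infty$ on $A_n$, and by $\sqrt n$ elsewhere. Its fourth moments are therefore bounded, so its second moments converge. ∎

**Proof of Theorem 1(c).** Let $H_n$ be the least concave majorant of the restriction of $\mathbb G_n$ to $[\lambda,1]$.

*Step 1: the long faces of $\hat G_n$ and $H_n$ agree.* Fix $r\in(0,\delta)$. Since $G$ is concave, $\|\hat G_n-G\|_\infty\le\|\mathbb G_n-G\|_\infty\to0$. Since $G$ is strictly concave on $[0,\lambda]$, with probability tending to one no face of $\hat G_n$ meets $[0,\lambda]$ in an interval of length $r$ or more.

For fixed $a>0$, consider
$$M_n(x)=\sqrt n\{\mathbb G_n(x)-\mathbb G_n(\lambda)-\theta(x-\lambda)\}-a(x-\lambda).$$
Equivalently,
$$M_n(x)=\alpha_n(x)-\alpha_n(\lambda)-\sqrt n\,m(x)-a(x-\lambda).$$
We examine its supremum on three ranges.

* For each $u\in(0,\lambda)$, the supremum over $[0,\lambda-u]$ tends to $-\infty$ in probability. The supremum over $[\lambda-u,\lambda]$ is at most $au$ plus the oscillation of $\alpha_n$ there. Hence $\sup_{[0,\lambda]}M_n=o_p(1)$.
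* On $[\lambda,1]$ we have $m=0$, and $\sup_{[\lambda,1]}M_n$ converges weakly to an almost surely positive variable. This is because a Brownian bridge immediately exceeds every line through its current position.
* We have $\sup_{[\lambda+r,1]}M_n\le2\|\alpha_n\|_\infty-ar$.

Choosing $a$ large, we conclude that the largest maximiser $\tau$ of $M_n$ lies in $(\lambda,\lambda+r)$ with limiting probability as close to one as we wish.

The line through $(\tau,\mathbb G_n(\tau))$ with slope $\theta+a/\sqrt n$ majorises $\mathbb G_n$ and does not touch it to the right of $\tau$. So $\tau$ is a vertex of both $\hat G_n$ and $H_n$, and the two majorants coincide on $[\tau,1]$. All their remaining faces have length at most $2r$.

Step 2 shows that the length of the longest face of $H_n$ has an almost surely positive limit. As $r$ is arbitrary, $\hat G_n$ and $H_n$ then have the same longest face, with the same slope, with probability tending to one.

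*Step 2: the faces of $H_n$.* Let $N$ be the number of observations above $\lambda$, so that $V_n(\lambda)=N/(n\delta)$. Given $N$, the ordered values $\xi_1<\dots<\xi_N$ of $(X_i-\lambda)/\delta$ for these observations are uniform order statistics. Put $\xi_0=0$.

Apart from a last face of length $O_p(1/n)$, the faces of $H_n$ correspond to those of the greatest convex minorant of the walk $(j,\xi_j)_{0\le j\le N}$. A face of this minorant with $k$ steps and total increment $s$ gives a face of $H_n$ of length $\delta s$ and slope $k/(n\delta s)$.

We use the following result of Sparre Andersen and Spitzer, in the form given in [1]. Suppose that a walk has $N$ exchangeable increments, and that almost surely no two distinct subsets of them have the same average. Then the collection of pairs $(k,s)$ has the same law as the collection obtained by cutting the increments into consecutive blocks, with block sizes equal to the cycle lengths of an independent uniform permutation of $N$ elements. Uniform spacings satisfy these assumptions.

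In this representation, let $K$ be the largest block size and $S$ the increment over that block. The two largest block sizes, divided by $N$, converge jointly to the two largest parts of a Poisson–Dirichlet partition with parameter one [18]. These parts are almost surely distinct, and $K/N\rightsquigarrow L\in(0,1)$. For every block,
$$|s-k/N|\le2\max_j|\xi_j-j/N|=o_p(1).$$
Hence the largest block gives the longest face with probability tending to one.

Given $(N,K)$, the variable $S$ has the Beta$(K,N+1-K)$ law. Therefore, conditionally on $N$ and as $N\to\infty$,
$$\Big(\sqrt N\Big(\frac K{NS}-1\Big),\,S\Big)\rightsquigarrow\big(\sqrt{1/L-1}\;N_2,\ L\big).$$
The limit does not depend on $N$, which gives asymptotic independence from $V_n(\lambda)$. The longest face has length $\delta S$ and slope $V_n(\lambda)K/(NS)$, and $N/n\to\theta\delta$ in probability. The joint limit follows.

Given $L$, the sum of the first two coordinates of the limit is centred normal with variance $\theta(1/(\delta L)-\theta)$. This yields the last two assertions. ∎

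### Proofs of Section 4

**Proof of Proposition 2.** Write $\sigma^2=\sigma^2(g)$ and note that $\sigma^2<1/\delta$. Take $h$ from Lemma 2 in Appendix B and put $g_s=g+sh$. Let $s_0>0$ be any number so small that (B.1) holds and $T_n$ is $\eta$-efficient at $g_s$ for all $|s|\le s_0$.

Let $\pi$ be a $C^1$ probability density with compact support in $(-s_0,s_0)$. Denote by $\bar{\mathbb P}$ and $\bar{\mathbb E}$ probability and expectation when $s$ is drawn from $\pi$ and the sample is then drawn from $g_s$. Define
$$Z=\sqrt n(T_n-\theta-s),\qquad Y=\sqrt n\big(V_n(\lambda)-\theta-s\big),\qquad \Delta=\frac1{\sqrt n}\sum_{i=1}^n\frac h{g_s}(X_i).$$
Let $\varphi$ be truncation to $[-c,c]$, where $c=\eta^{-1/2}$.

By (1.2), (B.1) and the reverse Fatou lemma for bounded functions,
$$\bar{\mathbb E}\varphi(Z)^2\le\sigma^2+2\eta+o(1).\tag{A.2}$$
Markov's inequality then gives
$$\bar{\mathbb P}(|Z|\ge c)\le3\eta/\delta+o(1).\tag{A.3}$$
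Both $Y$ and $\Delta$ are normalised sums of variables that are centred under $g_s$. So (B.1) also gives
$$\sigma^4\,\bar{\mathbb E}\Delta^2\le\sigma^2+\eta,\qquad\bar{\mathbb E}(Y-\sigma^2\Delta)^2\le\eta.\tag{A.4}$$

For fixed data, $s\mapsto\varphi(Z)\prod_ig_s(X_i)$ is Lipschitz, with derivative almost everywhere equal to
$$\sqrt n\,\big\{\varphi(Z)\Delta-\mathbf 1_{\{|Z|<c\}}\big\}\prod_ig_s(X_i).$$
Multiply by $\pi(s)$, integrate by parts in $s$, and integrate over the data. This gives
$$\big|\bar{\mathbb E}[\varphi(Z)\Delta]-\bar{\mathbb P}(|Z|<c)\big|\le c\,\|\pi'\|_1/\sqrt n.$$
Together with (A.2)–(A.4), this implies
$$\begin{aligned}\bar{\mathbb E}\big(\varphi(Z)-\sigma^2\Delta\big)^2&\le(\sigma^2+2\eta)-2\sigma^2(1-3\eta/\delta)+(\sigma^2+\eta)+o(1)\\&\le9\eta/\delta^2+o(1).\end{aligned}$$
By (A.4) and the triangle inequality, $\bar{\mathbb E}(\varphi(Z)-Y)^2\le16\eta/\delta^2+o(1)$. Using (A.3) once more,
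$$\limsup_n\bar{\mathbb P}(|Z-Y|>1)\le19\eta/\delta^2.$$

Now $Z-Y=\sqrt n(T_n-V_n(\lambda))$. By Fatou's lemma, some $s\in(-s_0,s_0)$ satisfies
$$\liminf_n\mathbb P_{g_s}\big(\sqrt n\,|T_n-V_n(\lambda)|>1\big)\le19\eta/\delta^2.$$
Since $s_0$ can be taken arbitrarily small, the proposition follows. ∎

The next lemma turns closeness to the informed estimator into bias at a nearby density. For $\lambda'\in(0,1)$, let $q_{\lambda'}$ be the probability density on $[0,1]$ proportional to $w(\lambda'-\cdot)$.

**Lemma 1** (Hidden tail). *Let $0<\lambda<\lambda'<1$, $\theta_0>0$ and $K\ge1$. There are $a,\zeta>0$, depending only on these numbers and $w$, such that the following holds. Let $g\in\mathcal G$ have endpoint $\lambda$ and $\theta(g)\ge\theta_0$. Let $n>a^2$, and suppose that*
$$\mathbb P_g\big(\sqrt n\,|T_n-V_n(\lambda)|>1\big)\le\zeta.$$
*Then the density*
$$\tilde g=(1-a/\sqrt n)\,g+(a/\sqrt n)\,q_{\lambda'}$$
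*belongs to $\mathcal G$, has endpoint $\lambda'$, and satisfies $\mathbb P_{\tilde g}(Z_n(\tilde g)>K)\ge3/4$.*

**Proof.** The density $q=q_{\lambda'}$ is continuous, nonincreasing, and positive exactly on $[0,\lambda')$. So $\tilde g\in\mathcal G$ has endpoint $\lambda'$, and $\theta(\tilde g)=(1-a/\sqrt n)\theta(g)$.

Put $\beta=\int_\lambda^1q>0$ and
$$a=\frac{\delta(K+1)+2}{\beta},\qquad\zeta=\frac1{64}\exp\big(-a^2\|q\|_2^2/\theta_0\big).$$
Under $\tilde g$, the variable $\sqrt n(V_n(\lambda)-\theta(\tilde g))$ has mean $a\beta/\delta=K+1+2/\delta$ and variance at most $1/(4\delta^2)$. By Chebyshev's inequality, it exceeds $K+1$ with probability at least $15/16$.

Since $g\ge\theta_0$,
$$\int\frac{\tilde g^2}g=1+\frac{a^2}n\Big(\int\frac{q^2}g-1\Big)\le1+\frac{a^2\|q\|_2^2}{n\theta_0}.$$
By the Cauchy–Schwarz inequality, every event $A$ based on $n$ observations satisfies
$$\mathbb P_{\tilde g}(A)^2\le\mathbb P_g(A)\exp\big(a^2\|q\|_2^2/\theta_0\big).$$
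Hence $\sqrt n|T_n-V_n(\lambda)|>1$ has probability at most $1/8$ under $\tilde g$. The conclusion follows because $1/16+1/8<1/4$. ∎

**Proof of Theorem 2(a).** Let $a_k,\zeta_k$ be the constants of Lemma 1 for $\lambda=\lambda_k$, $\lambda'=\lambda_{k+1}$, $\theta_0=1/8$ and $K=k$. Put $\eta_k=\zeta_k(1-\lambda_k)^2/20$. Let $\|\cdot\|_{(k)}$ be the largest supremum norm among the derivatives of orders $0,\dots,\min(k,\nu)$.

Start with $g_1=(1+q_{\lambda_1})/2\in\mathcal W$, $\rho_1=1/8$ and $n_0=0$. We construct $g_k\in\mathcal W$ with endpoint $\lambda_k$, integers $n_1<n_2<\cdots$ and numbers $\rho_k>0$ such that
$$\|g_{k+1}-g_k\|_{(k)}\le\rho_k,\qquad\mathbb P_{g_{k+1}}\big(Z_{n_k}(g_{k+1})>k\big)\ge3/4,\tag{A.5}$$
$$\rho_{k+1}=\min\Big\{\frac{\rho_k}2,\ \frac1{8n_k},\ \frac{g_{k+1}(\lambda_k)-\theta(g_{k+1})}8\Big\}.\tag{A.6}$$

Suppose that $g_k$ and $\rho_k$ have been chosen. Then $\theta(g_k)\ge1/2-2\rho_1=1/4$. Let $h$ be the direction given by Proposition 2 for $g_k$ and $\eta_k$.

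The function $h$ equals one on some interval $[\lambda_k-r,1]$, and $g_k''$ is bounded away from zero on $[0,\lambda_k-r]$. Hence $g_k+sh\in\mathcal W$ for small $|s|$, and $T_n$ is $\eta_k$-efficient there. Proposition 2 provides $s$ with $\|sh\|_{(k)}\le\rho_k/2$ such that the hypothesis of Lemma 1 holds at $g_k+sh$ for infinitely many $n$.

Choose such an $n=n_k>n_{k-1}$, so large that
$$g_{k+1}:=(1-a_k/\sqrt{n_k})(g_k+sh)+(a_k/\sqrt{n_k})\,q_{\lambda_{k+1}}$$
is within $\rho_k/2$ of $g_k+sh$ in $\|\cdot\|_{(k)}$. Then $g_{k+1}\in\mathcal W$ has endpoint $\lambda_{k+1}$, and (A.5) holds by Lemma 1. The number in (A.6) is positive because $\lambda_k<\lambda_{k+1}$. This completes the construction.

The sequence $g_k$ converges in $C^j$ for every finite $j\le\nu$. Its limit $g_\infty$ is a convex, nonincreasing $C^\nu$ density that is constant on $[\lambda_\infty,1]$, with $g_\infty(1)\ge1/4$. Moreover,
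$$\|g_\infty-g_{k+1}\|_\infty\le2\rho_{k+1}.$$
By (A.6), $g_\infty(\lambda_k)>g_\infty(1)$ for every $k$. So $g_\infty\in\mathcal G$, and its endpoint is $\lambda_\infty$.

Again by (A.6), the laws of $n_k$ observations from $g_\infty$ and from $g_{k+1}$ are within $1/4$ in total variation, and $\sqrt{n_k}\,|\theta(g_\infty)-\theta(g_{k+1})|\le1$. Thus (A.5) gives
$$\mathbb P_{g_\infty}\big(Z_{n_k}(g_\infty)>k-1\big)\ge1/2\quad\text{for all }k.$$
Hence $Z_n(g_\infty)$ is not tight. ∎

**Proof of Theorem 2(b).** Necessity in both statements follows from (a) with $\nu=\infty$, because efficiency implies $\sqrt n$-consistency. That argument involves only convex $C^\infty$ densities.

For sufficiency, note that $\lambda$ is not the limit of a strictly increasing sequence in $\Lambda$ exactly when $\Lambda\cap(\lambda-r,\lambda)=\emptyset$ for some $r>0$. The first condition gives this for every $\lambda\in\Lambda$, and the second for every $\lambda\in(0,1)$. By Theorem 1(b), $\hat\theta_n^\Lambda$ has the required properties. ∎

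**Proof of Theorem 2(c).** Consider the pairs $(g,\lambda)\in C[0,1]\times[0,1]$ in which $g$ is a nonincreasing density that is constant on $[\lambda,1]$. They form a closed set. Within it, $\mathcal G$ is defined by the countably many open conditions
$$0<\lambda<1,\qquad g(1)>0,\qquad g(\lambda-\lambda/j)>g(1)\quad(j\ge1).$$
So $\mathcal G$ is a $G_\delta$ subset of a complete space and is completely metrizable.

For $\eta\in\{1/2,1/3,\dots\}$ and $N\ge1$, the set
$$C_{\eta,N}=\big\{g\in\mathcal G:\ \mathbb E_g\min\{Z_n(g)^2,1/\eta\}\le\sigma^2(g)+\eta\ \text{ for all }n\ge N\big\}$$
is closed, since both sides of the inequality are $d$-continuous. The union of the boundaries of these sets is therefore meagre. We show that it contains every point of efficiency.

Suppose that $T_n$ is efficient at a density $g^*$ outside this union, and let $\lambda=\lambda(g^*)$. Efficiency implies that for every $\eta$, $g^*$ belongs to some $C_{\eta,N}$. It then belongs to the interior of that set.

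Choose $\eta_0\in\{1/2,1/3,\dots\}$ with $\eta_0(\sigma^2(g^*)+2)\le1/2$, and put $K=\eta_0^{-1/2}$. By Markov's inequality, there are $\rho>0$ and $N_0$ such that
$$\mathbb P_g(|Z_n(g)|\ge K)\le1/2\quad\text{whenever }d(g,g^*)<\rho\text{ and }n\ge N_0.\tag{A.7}$$
Fix $\lambda'<1$ in $(\lambda,\lambda+\rho/2)$ and put $\theta_0=\theta(g^*)/2$. Take $a,\zeta$ from Lemma 1, and then $\eta\in\{1/2,1/3,\dots\}$ with $20\eta/\delta^2\le\zeta$.

Strict densities with endpoint $\lambda$ approximate $g^*$ uniformly. To see this, approximate the atomless measure $-dg^*$ weakly by measures with continuous densities that are positive on $[0,\lambda)$ and zero on $[\lambda,1]$, integrate, and normalise. So we can choose a strict $g$ with endpoint $\lambda$ in the interior of some $C_{\eta,N}$, with $\|g-g^*\|_\infty<\rho/4$ and $\theta(g)>\theta_0$.

For any direction $h$ at $\lambda$ and small $|s|$, $T_n$ is then $\eta$-efficient at $g+sh$. Apply Proposition 2 and Lemma 1 with $s$ small and $n\ge N_0$ large. We obtain $\tilde g$ with endpoint $\lambda'$ such that
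$$\|\tilde g-g\|_\infty<\rho/4,\qquad\mathbb P_{\tilde g}(Z_n(\tilde g)>K)\ge3/4.$$
As $d(\tilde g,g^*)<\rho$, this contradicts (A.7). ∎

## Appendix B. Efficiency theory

The influence function of the informed estimator is $\psi=\delta^{-1}\mathbf 1_{(\lambda,1]}-\theta$, and $\int\psi^2g=\sigma^2:=\sigma^2(g)$. Every direction $h$ satisfies $\int\psi h=1$. By the Cauchy–Schwarz inequality, the Fisher information $\int h^2/g$ of the line $g+sh$ at $s=0$ is at least $1/\sigma^2$.

Equality would hold for
$$h^*=g\psi/\sigma^2,$$
which integrates to zero and equals one on $(\lambda,1]$. This is the least favourable perturbation behind the bound of [12]. It jumps at $\lambda$, so $g+sh^*$ leaves the model. A smooth approximation suffices.

**Lemma 2.** *Let $g$ be strict and $\eta>0$. There is a direction $h$ at $\lambda$ such that, for all sufficiently small $|s|$, the density $g_s=g+sh$ is strict with endpoint $\lambda$ and*
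$$\int\Big(\psi-s-\sigma^2\frac h{g_s}\Big)^2g_s\le\eta,\qquad\sigma^4\int\frac{h^2}{g_s}\le\sigma^2+\eta,\qquad\sigma^2(g_s)\le\sigma^2+\eta.\tag{B.1}$$

**Proof.** The function $h^*-1$ vanishes on $(\lambda,1]$. Approximate it in $L_2$ by smooth functions with compact support in $(0,\lambda)$, and correct the integral by a small multiple of a fixed bump supported there. This gives directions $h$ arbitrarily close to $h^*$ in $L_2$.

Since $g\ge\theta>0$, at $s=0$ the first two expressions in (B.1) tend to $0$ and $\sigma^2$ as $h\to h^*$. Fix $h$ for which both inequalities are strict at $s=0$. All three expressions are continuous in $s$, so (B.1) holds for small $|s|$.

Finally, $h'$ vanishes on some interval $[\lambda-r,1]$, and $g'$ is bounded away from zero on $[0,\lambda-r]$. Hence $g_s$ is strict with endpoint $\lambda$ for small $|s|$. ∎
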